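\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lev}{{\rm Lev}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Coll}{{\rm Coll}}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sq}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[The super tree property at $\aleph_2$ and $\aleph_3$]{The Super Tree Property at $\aleph_2$ and $\aleph_3$\\ from Two Mitchell Forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fontanella's theorem that, given two supercompact cardinals, one can force the super tree property at $\aleph_2$ and $\aleph_3$ together. The model is obtained by applying Mitchell's forcing twice, with larger collapses than usual at the first step. No preparatory iteration is needed.
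\end{abstract}

\maketitle

\noindent{\bf Key Words:} super tree property, Mitchell forcing, supercompact cardinals.

\noindent{\bf Mathematical Subject Classification:} 03E55, 03E35.

\section{Introduction}

The strong and the super tree properties are two-cardinal versions of the tree property. By theorems of Jech \cite{Jech} and Magidor \cite{Magidor}, they single out the strongly compact and the supercompact cardinals, respectively, among the inaccessible ones. Wei\ss\ \cite{Weiss} showed that they can also hold at a cardinal as small as $\aleph_2$, as Mitchell \cite{Mitchell} had done for the tree property.

Two successive cardinals are harder to handle, because the forcing for the second may destroy the property at the first. Abraham \cite{Abraham} overcame this for the tree property at $\aleph_2$ and $\aleph_3$. He added to Mitchell's forcing a third coordinate, a recursively defined iteration that anticipates part of the second forcing. Fontanella \cite{Fontanella} adapted this construction to obtain the super tree property at $\aleph_2$ and $\aleph_3$ from two supercompact cardinals.

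Her theorem now follows from several stronger ones. The super tree property holds at all $\aleph_n$, $n\geq 2$, in the model of Cummings and Foreman \cite{CF} (Fontanella \cite{Fontanella2}, Unger \cite{UngerCF}) and in that of Neeman \cite{Neeman} (Adkisson \cite{Adkisson}). Both constructions include an anticipating iteration. Mohammadpour and Veli\v{c}kovi\'c \cite{MV} obtain stronger principles at $\aleph_2$ and $\aleph_3$ by a different method, based on the theory of virtual models as side conditions.

Here we prove Fontanella's theorem, with the same hypothesis and the same cardinal arithmetic, using a simpler forcing. Let $\kappa<\lambda$ be supercompact. The purpose of the third coordinate is to make the image of the first forcing, under an embedding with critical point $\kappa$, add a generic filter for a certain closed poset of size $\lambda$. But $\Coll(\omega_1,\lambda)$ adds such a filter anyway. Moreover, this collapse is the same poset whether it is computed after all of Mitchell's forcing or after its Cohen reals only. So it is enough to let the collapses in Mitchell's forcing grow quickly.

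The third coordinate and the analysis of its quotients then disappear. Both steps become instances of one non-recursive definition, and one factor lemma serves for both cardinals. As far as we know, this way of proving the theorem is new.

The other ingredients are known. We follow Abraham in taking the Cohen subsets of $\omega_1$ from the ground model, in building a master condition from terms, and in reaching these terms by a $\sigma$-closed quotient. The plan of the proof is Fontanella's. In intermediate models we work with approximations to a branch, as in \cite{UngerCF}. The absorption of closed posets by collapses is classical \cite[\S 14]{Cummings}, and has been applied to the tree property at successors of singular cardinals, for instance in \cite{GH}. Apart from the general facts listed in \S\ref{prelim}, we prove everything we use.

In \S\ref{sstp} we recall the super tree property and how embeddings produce branches. Two preservation theorems are proved in \S\ref{pres}. The forcing is defined in \S\ref{forcing} and factored in \S\ref{factoring}, and \S\ref{main} contains the proof of the theorem.

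\section{Preliminaries and Notation}\label{prelim}

Stronger conditions are smaller. A poset is \emph{$\nu$-closed} if descending sequences of length less than $\nu$ have lower bounds, and \emph{$\sigma$-closed} means $\omega_1$-closed. For a set of ordinals $I$, let $\Add(\rho,I)$ be the poset of partial functions from $I$ to $2$ of size less than $\rho$. \emph{This poset is always computed in the ground model $V$.} If $\PP=\Add(\rho,\theta)$, $A\subseteq\PP$ is generic and $I\subseteq \theta$ is an interval, then $\PP\restr I=\Add(\rho,I)$ and $A\restr I=A\cap(\PP\restr I)$.

A \emph{projection} is an order preserving map $\pi:\QQ\to\PP$ such that $\pi(1)=1$ and the image of $\{q' : q'\leq q\}$ is dense below $\pi(q)$, for every $q$. The image of a $\QQ$-generic filter then generates a $\PP$-generic filter. Conversely, if $G$ is $\PP$-generic, forcing with the \emph{quotient} $\pi^{-1}(G)$ gives a $\QQ$-generic filter whose image generates $G$.

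We use the product lemma, the $\Delta$-system lemma and the following standard facts freely; see \cite{JechBook} and \cite{Cummings}. Here $\nu$ is regular and uncountable.
\begin{enumerate}
\item The product of a $\nu$-Knaster poset and a $\nu$-c.c.\ poset is $\nu$-c.c. If $\PP\times\QQ$ is $\nu$-c.c., then $\PP$ forces that $\QQ$ is $\nu$-c.c.
\item An elementary embedding $j:M\to N$ lifts to $j:M[G]\to N[H]$ whenever $G$ is $\PP$-generic over $M$, $H$ is $j(\PP)$-generic over $N$, and $j''G\subseteq H$.
\item If an inner model $N$ is closed under $\chi$-sequences in $V$, and $G$ is generic over $V$ for a poset in $N$ of size at most $\chi$, then $N[G]$ is closed under $\chi$-sequences in $V[G]$.
\item For every club $C\subseteq[\mu]^{<\nu}$ there is $h:[\mu]^{<\omega}\to[\mu]^{<\nu}$ such that $C$ contains every $X\in[\mu]^{<\nu}$ closed under $h$, that is, with $h(e)\subseteq X$ for all finite $e\subseteq X$.
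\end{enumerate}

\begin{lemma}[Easton]
Suppose that, in $W$, $\PP$ is $\nu$-c.c.\ and $\QQ$ is $\nu$-closed. If $G\times H$ is $\PP\times\QQ$-generic over $W$, then $\PP$ is $\nu$-c.c.\ in $W[H]$, and every sequence of ordinals of length less than $\nu$ in $W[G][H]$ lies in $W[G]$.
\end{lemma}

\begin{lemma}[Laver \cite{Laver}]
A supercompact cardinal $\kappa$ carries a function $L:\kappa\to V_\kappa$ with the following property. Given a cardinal $\chi\geq\kappa$ and $x\in H_{\chi^+}$, some elementary $j:V\to N$ with critical point $\kappa$ satisfies $j(\kappa)>\chi$, ${}^{\chi}N\subseteq N$ and $j(L)(\kappa)=x$.
\end{lemma}

\section{The Super Tree Property}\label{sstp}

For a set of functions $F$, let $\lev_X(F)$ be the set of members of $F$ with domain $X$.

\begin{definition}
Let $\theta\geq\omega_2$ be regular and let $\mu\geq\theta$ be an ordinal.
\begin{enumerate}
\item A \emph{$(\theta,\mu)$-tree} is a set $F$ of $2$-valued functions with domains in $[\mu]^{<\theta}$, closed under restrictions, such that $0<|\lev_X(F)|<\theta$ for each $X\in[\mu]^{<\theta}$.
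\item An \emph{$F$-level sequence} $D$ chooses an element $D(X)$ of each such $\lev_X(F)$.
\item A function $b:\mu\to2$ is an \emph{ineffable branch} for $D$ if $b\restr X\in F$ for all $X\in[\mu]^{<\theta}$, and $b\restr X=D(X)$ for stationarily many $X$.
\end{enumerate}
The principle $(\theta,\mu)$-{\rm ITP} says that each level sequence of each $(\theta,\mu)$-tree has an ineffable branch. If it holds for all $\mu\geq\theta$, then $\theta$ has the \emph{super tree property}.
\end{definition}

The next lemma is the usual way of finding such branches.

\begin{lemma}\label{branch}
In $W$, let $F$ be a $(\theta,\mu)$-tree and $D$ an $F$-level sequence. Suppose that a generic extension of $W$ has an elementary embedding $j:W\to W^*$, with $W^*$ transitive, such that $j$ has critical point $\theta$, $j(\theta)>\mu$ and $j\restr\mu\in W^*$. Define $b\in W^*$ by
$$b(\beta)=j(D)(j''\mu)(j(\beta))\qquad(\beta<\mu).$$
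Then $b\restr X\in F$ for every $X\in([\mu]^{<\theta})^W$. If $b\in W$, then $b$ is an ineffable branch for $D$ in $W$.
\end{lemma}

\begin{proof}
Put $a=j''\mu$. For $X\in([\mu]^{<\theta})^W$ we have $j(X)=j''X\subseteq a$, and $j(D)(a)\restr j(X)$ belongs to $j(\lev_X(F))=j''\lev_X(F)$. So it is $j(d)$ for some $d\in\lev_X(F)$, and then $d=b\restr X$.

Suppose that $b\in W$, so that $j(b)\restr a=j(D)(a)$. Let $C\in W$ be a club and take $h$ as in fact (4). For finite $e\subseteq\mu$ we have $j(h)(j(e))=j''h(e)\subseteq a$, hence $a\in j(C)$. By elementarity, $b\restr X=D(X)$ for some $X\in C$.
\end{proof}

\section{The Preservation Theorems}\label{pres}

The first theorem is Silver's argument, and the second is \cite[Lemma 2.4]{UngerA}. Both proofs use the following remark: if $p$ forces that $\dot b:\mu\to2$ is new, then for every $p'\leq p$ there is a $\beta$ such that $p'$ does not decide $\dot b(\beta)$.

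\begin{theorem}\label{closed}
In $W$, let $\eta$ be an infinite cardinal, $\QQ$ an $\eta^+$-closed poset and $F$ a set of functions. Let $b:\mu\to2$ belong to a $\QQ$-generic extension of $W$. Suppose that $b\restr X\in F$ and $|\lev_X(F)|<2^\eta$ for every $X\subseteq\mu$ in $W$ of size at most $2^{<\eta}$, cardinalities being computed in $W$. Then $b\in W$.
\end{theorem}

\begin{proof}
Otherwise, let $p_\emptyset$ force that $\dot b$ is new and that all these restrictions are in $F$. In $W$, build conditions $p_s$ for $s\in{}^{\leq\eta}2$. Given $p_s$ with $s\in{}^{<\eta}2$, choose $\beta_s$ and $p_{s^\frown0},p_{s^\frown1}\leq p_s$ such that $p_{s^\frown i}\force\dot b(\beta_s)=i$. At limits take lower bounds. Let $X=\{\beta_s : s\in{}^{<\eta}2\}$. For each $x\in{}^\eta2$, some extension of $p_x$ forces $\dot b\restr X=d_x$ for some $d_x\in\lev_X(F)$. If $x$ and $y$ split at $s$, then $d_x(\beta_s)\neq d_y(\beta_s)$. Hence $|\lev_X(F)|\geq2^\eta$, a contradiction.
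\end{proof}

\begin{theorem}\label{cc}
In $W$, let $\nu$ be regular and let $\PP\times\PP$ be $\nu$-c.c. Let $b:\mu\to2$ belong to a $\PP$-generic extension of $W$. If $b\restr X\in W$ for every $X\in([\mu]^{<\nu})^W$, then $b\in W$.
\end{theorem}

\begin{proof}
Otherwise, let $p$ force that $\dot b$ is a counterexample. By recursion on $\xi<\nu$, choose $p_\xi\leq p$ deciding $\dot b\restr\{\beta_\zeta:\zeta<\xi\}$, and then $\beta_\xi$ and $p^0_\xi,p^1_\xi\leq p_\xi$ such that $p^i_\xi\force\dot b(\beta_\xi)=i$. If $\zeta<\xi$ and $p_\xi\force\dot b(\beta_\zeta)=1-i$, then $p^i_\xi$ and $p^i_\zeta$ are incompatible. So the pairs $(p^0_\xi,p^1_\xi)$ form an antichain of size $\nu$ in $\PP\times\PP$, a contradiction.
\end{proof}

\section{The Main Forcing}\label{forcing}

Let $W$ be $V$ or a generic extension of $V$. Fix a regular uncountable cardinal $\nu$ of $W$, and a poset $\PP=\Add(\rho,\theta)$, with $\rho\in\{\omega,\omega_1\}$, which is $\nu$-c.c.\ in $W$. Fix also an ordinal valued function $f\in W$ on $\theta$, with $f(\alpha)>\alpha$ for all $\alpha$. Let $A$ be $\PP$-generic over $W$.

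We define Mitchell's forcing with the collapse $\Coll(\nu,f(\alpha))$ of $W[A\restr\alpha]$ at coordinate $\alpha$. The names are written out as sets of quadruples, so that lower bounds are simply unions.

\begin{definition}\label{mitchell}
Let $\delta<\theta$. A \emph{$\delta$-term} is a set $q\in W[A\restr\delta]$ of fewer than $\nu$ quadruples $(p,\alpha,\xi,\gamma)$, where
$$\delta\leq\alpha<\theta,\qquad p\in\PP\restr[\delta,\alpha),\qquad\xi<\nu,\qquad\gamma<f(\alpha),$$
which is \emph{consistent}: if $(p,\alpha,\xi,\gamma)$ and $(p',\alpha,\xi,\gamma')$ are in $q$ and $p,p'$ are compatible, then $\gamma=\gamma'$. The \emph{value} of $q$ is
$$q[A]=\{(\alpha,\xi,\gamma) : (p,\alpha,\xi,\gamma)\in q\text{ for some }p\in A\}.$$
Let $\TT^{\geq\delta}$ be the set of $\delta$-terms, let $\TT=\TT^{\geq0}$, and let $\CC=\{q[A]:q\in\TT\}$. All three are ordered by reverse inclusion. Finally, $\MM(\PP,\nu,f)=\PP*\dot\CC$.
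\end{definition}

We regard $q[A]$ as a partial function $(\alpha,\xi)\mapsto\gamma$, and call $\alpha$ the \emph{column} of a triple or quadruple. Consistency concerns two quadruples at a time, so $\TT^{\geq\delta}$ is $\nu$-closed in $W[A\restr\delta]$. In particular $\TT$ is $\nu$-closed in $W$.

\begin{definition}\label{model}
Let $\kappa<\lambda$ be supercompact and let $L$ be a Laver function for $\kappa$. For $\alpha<\kappa$, let $f_0(\alpha)=L(\alpha)$ if this is an ordinal above $\alpha$, and $f_0(\alpha)=\alpha+1$ otherwise. For $\alpha<\lambda$, let $f_1(\alpha)=\alpha+1$. Put $\PP_0=\Add(\omega,\kappa)$ and $\PP_1=\Add(\omega_1,\lambda)$. The main forcing is $\MM_0*\dot\MM_1$, where
$$\MM_0=\MM(\PP_0,\omega_1,f_0)\quad\text{and}\quad\MM_1=\MM(\PP_1,\kappa,f_1),$$
the first defined in $V$ and the second in the extension by $\MM_0$.
\end{definition}

We write $\TT_i$ and $\CC_i$ for the posets associated with $\MM_i$. The chain condition required in the definition of $\MM_1$ is checked in Claim \ref{cohen}.

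\section{Factoring Mitchell's Forcing}\label{factoring}

We keep the setting of Definition \ref{mitchell}. The two lemmas below are the usual analysis of Mitchell's forcing \cite{Mitchell,Abraham}, in our notation.

Let $\CC^{<\delta}$ and $\CC^{\geq\delta}$ consist of the members of $\CC$ whose columns are all below $\delta$, respectively all at least $\delta$. Different columns of a term do not interact, so
$$\CC\cong\CC^{<\delta}\times\CC^{\geq\delta},$$
and $\CC^{<\delta}$ is the poset that Definition \ref{mitchell} produces from $\PP\restr\delta$, $\nu$ and $f\restr\delta$.

\begin{lemma}\label{factor}
Let $\delta<\theta$.
\begin{enumerate}
\item $\CC^{\geq\delta}=\{r[A]:r\in\TT^{\geq\delta}\}$.
\item If $r,s\in\TT^{\geq\delta}$ and $r[A]\cup s[A]$ is a function, then this function is the value of a $\delta$-term $r'\supseteq r$.
\end{enumerate}
Consequently $r\mapsto r[A]$ is a projection from $\TT^{\geq\delta}$ onto $\CC^{\geq\delta}$.
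\end{lemma}

\begin{proof}
(1) If $q\in\TT$ has no columns below $\delta$, then it has the same value as the $\delta$-term
$$\{(p\restr[\delta,\theta),\alpha,\xi,\gamma):(p,\alpha,\xi,\gamma)\in q,\ p\restr\delta\in A\}.$$
Conversely, let $r$ be a $\delta$-term. By the chain condition, $r$ is contained in a set $Y\in W$ of fewer than $\nu$ quadruples. Take a $\PP\restr\delta$-name $\dot r$ for $r$ which is forced to be a $\delta$-term contained in $Y$. In $W$, choose for each $y\in Y$ an antichain $Z_y$, maximal among the conditions forcing $y\in\dot r$, and put
$$q=\{(z\cup p,\alpha,\xi,\gamma): y=(p,\alpha,\xi,\gamma)\in Y,\ z\in Z_y\}.$$
Then $|q|<\nu$, and $q$ is consistent because $\dot r$ is forced to be. So $q\in\TT$, and $q[A]=r[A]$.

(2) Let $p^*\in A\restr[\delta,\theta)$ force over $W[A\restr\delta]$ that the union of the two values is a function. Put
$$r'=r\cup\{(p\cup(p^*\restr\alpha),\alpha,\xi,\gamma):(p,\alpha,\xi,\gamma)\in s,\ p\text{ compatible with }p^*\}.$$
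This set has the required value. For consistency we need only compare a new quadruple, as displayed, with some $(p',\alpha,\xi,\gamma')\in r$. Suppose that $p'$ is compatible with $p\cup(p^*\restr\alpha)$. The domains of $p$ and $p'$ lie below $\alpha$, so $p\cup p'\cup p^*$ is a condition. It forces both $(\alpha,\xi,\gamma)$ and $(\alpha,\xi,\gamma')$ into the union of the values, so $\gamma=\gamma'$.
\end{proof}

By (2), two members of $\CC$ are compatible exactly when their union is a function. Hence a $\CC$-generic filter with union $g$ equals $\{c\in\CC:c\subseteq g\}$, and we identify it with $g$. By forcing with the quotient of the projection $\TT\to\CC$, we can always enlarge $W[A][g]$ to a $\PP\times\TT$-generic extension $W[A][H]$.

\begin{lemma}\label{cardinals}
Let $g$ be $\CC$-generic over $W[A]$.
\begin{enumerate}
\item Every sequence of ordinals of length less than $\nu$ in $W[A][g]$ lies in $W[A]$. In particular $\nu$ remains regular.
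\item If $\theta>\nu$ is inaccessible in $W$ and $f:\theta\to\theta$, then in $W$ the poset $\TT$ has size $\theta$ and is $\theta$-Knaster, and $\theta=\nu^+$ in $W[A][g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Easton's Lemma to $\PP\times\TT$.

(2) There are fewer than $\theta$ quadruples in each column, so $|\TT|=\theta$. Among any $\theta$ terms we can find $\theta$ whose sets of columns form a $\Delta$-system and which have the same quadruples on the root. The union of two of these is a term. So $\TT$ is $\theta$-Knaster, $\PP\times\TT$ is $\theta$-c.c., and $\theta$ remains a cardinal. By density and Lemma \ref{factor}(2), $\xi\mapsto g(\alpha,\xi)$ maps $\nu$ onto $f(\alpha)>\alpha$, for every $\alpha<\theta$.
\end{proof}

\section{The Main Theorem}\label{main}

\begin{theorem}
Let $\kappa<\lambda$ be supercompact cardinals in $V$. In every generic extension of $V$ by $\MM_0*\dot\MM_1$:
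\begin{enumerate}
\item $\aleph_1=\aleph_1^V$, $\kappa=\aleph_2=2^{\aleph_0}$ and $\lambda=\aleph_3=2^{\aleph_1}$;
\item $\aleph_3$ has the super tree property;
\item $\aleph_2$ has the super tree property.
\end{enumerate}
\end{theorem}

We write $W_0=V[A_0][g_0]$ and $W_1=W_0[A_1][g_1]$ for the models after the first and the second step. All lifts of an embedding $j$ are also called $j$.

\subsection*{Proof of (1)}

By Lemma \ref{cardinals}, $W_0$ has the same countable sequences of ordinals as $V[A_0]$, and $\kappa=\aleph_2=2^{\aleph_0}$ in $W_0$. Since $\MM_0$ has a dense subset of size $\kappa$, the cardinal $\lambda$ is inaccessible in $W_0$.

\begin{claim}\label{cohen}
Let $\QQ=\Add(\omega_1,I)$ with $I\in V$, and let $i\in\{0,1\}$. Then $\QQ$ is $\kappa$-c.c.\ in $W_i$. If $E$ is $\QQ$-generic over $W_i$, then every countable sequence of ordinals in $W_i[E]$ lies in $V[A_0]$.
\end{claim}

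A product of two posets of this form is isomorphic to another one, so the claim also covers $\QQ\times\QQ$ and $\QQ\times\PP_1$.

\begin{proof}
For $i=0$, enlarge $W_0[E]$ to a $\PP_0\times\QQ\times\TT_0$-generic extension $V[A_0][E][H]$, with $H$ projecting to $g_0$. In $V$, the poset $\PP_0$ is c.c.c.\ and $\QQ\times\TT_0$ is $\sigma$-closed, so Easton's Lemma gives the statement about sequences. Also $\PP_0\times\QQ$ is $\kappa$-c.c.\ by the $\Delta$-system lemma, and $\TT_0$ is $\kappa$-Knaster. So $\QQ$ is $\kappa$-c.c.\ in $V[A_0][H]$, hence in the submodel $W_0$. In particular $\MM_1$ is well defined.

For $i=1$, enlarge $W_1[E]$ in the same way to a $\PP_1\times\QQ\times\TT_1$-generic extension $W_0[A_1][E][H]$. In $W_0$, the poset $\TT_1$ is $\kappa$-closed, and the case $i=0$ applies to $\PP_1\times\QQ$. By Easton's Lemma, countable sequences of ordinals from $W_1[E]$ lie in $W_0[A_1][E]$, hence in $V[A_0]$. By the same lemma $\PP_1\times\QQ$ is $\kappa$-c.c.\ in $W_0[H]$. So $\QQ$ is $\kappa$-c.c.\ in $W_0[A_1][H]$, hence in $W_1$.
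\end{proof}

Thus $W_1$ has the same $\aleph_1$ and the same reals as $V[A_0]$. By Lemma \ref{cardinals}, $\kappa=\aleph_2$ and $\lambda=\aleph_3$ in $W_1$, and the subsets of $\omega_1$ in $W_1$ are those of $W_0[A_1]$. There are exactly $\lambda$ of them, because $\PP_1$ adds $\lambda$ many and is $\kappa$-c.c.\ of size $\lambda$. This proves (1).

\subsection*{Proof of (2)}

In $W_1$, let $F$ be a $(\lambda,\mu)$-tree and $D$ an $F$-level sequence. Take a cardinal $\chi\geq\mu$ and $j:V\to N$ with critical point $\lambda$, such that $j(\lambda)>\chi$ and ${}^\chi N\subseteq N$. As $\MM_0$ is small, $j$ lifts to $j:W_0\to N_0=N[A_0][g_0]$.

By the closure of $N$ and $N_0$, the forcing $j(\MM_1)$ has the same Cohen part and the same terms as $\MM(\Add(\omega_1,j(\lambda)),\kappa,j(f_1))$ computed in $W_0$. Let $\TT^{\geq\lambda}\in W_0[A_1]$ be the poset of $\lambda$-terms of the latter. It is $\kappa$-closed in $W_1$, by Lemma \ref{cardinals}(1). Let $\PP'=\Add(\omega_1,[\lambda,j(\lambda)))$, and let $H\times A'$ be $\TT^{\geq\lambda}\times\PP'$-generic over $W_1$.

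Then $A^*=A_1\times A'$ is $j(\PP_1)$-generic over $W_0$, and $g_1\times H$ is $\CC_1\times\TT^{\geq\lambda}$-generic over $W_0[A^*]$. By Lemma \ref{factor} it induces a $j(\CC_1)$-generic $g^*\supseteq g_1$. Conditions in $\PP_1$ and $\CC_1$ have rank below $\lambda$ and are not moved, so $j$ lifts to
$$j:W_1\to N_0[A^*][g^*]\subseteq W_1[H][A'].$$
Let $b$ be given by Lemma \ref{branch}. It suffices to show that $b\in W_1$.

In $W_1[H]$, the poset $\PP'\times\PP'$ is $\kappa$-c.c., by Claim \ref{cohen} and Easton's Lemma. Every $X\in[\mu]^{<\kappa}$ of that model lies in $W_1$, so $b\restr X\in F$. By Theorem \ref{cc}, $b\in W_1[H]$. In $W_1$ we have $2^{<\omega_1}=\kappa<\lambda=2^{\omega_1}$, so Theorem \ref{closed} with $\eta=\omega_1$ gives $b\in W_1$. This proves (2).

\subsection*{Proof of (3)}

We first absorb the terms of the second step into a collapse. Let $\KK={}^{<\omega_1}\lambda$, ordered by end extension. This poset is the same in $V[A_0]$, $W_0$ and $W_1$. In $W_0$, enumerate $\TT_1$ as $\langle q_\gamma:\gamma<\lambda\rangle$, and define $\tau:\KK\to\TT_1$ by recursion on length. Let $\tau(\emptyset)=\emptyset$, take unions at limits, and let
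$$\tau(s^\frown\gamma)=\begin{cases}\tau(s)\cup q_\gamma&\text{if this set is consistent,}\\ \tau(s)&\text{otherwise.}\end{cases}$$
If $q_\gamma\supseteq\tau(s)$, then $\tau(s^\frown\gamma)=q_\gamma$, so $\tau$ is a projection. By Lemma \ref{factor}, $s\mapsto\tau(s)[A_1]$ is a projection from $\KK$ to $\CC_1$ in $W_0[A_1]$. Its quotient is
$$\Sq=\{s\in\KK:\tau(s)[A_1]\subseteq g_1\}\in W_1.$$

Now let $F$ be a $(\kappa,\mu)$-tree and $D$ an $F$-level sequence in $W_1$. Take a cardinal $\chi\geq\mu,\lambda$. By Laver's lemma there is $j:V\to N$ with critical point $\kappa$ such that
$$j(\kappa)>\chi,\qquad{}^\chi N\subseteq N,\qquad j(f_0)(\kappa)=\lambda.$$
The model $N[A_0][g_0]$ is closed under $\lambda$-sequences in $W_0$, so it contains $\tau$.

By the closure of $N$, the forcing $j(\MM_0)$ has the same Cohen part and the same terms as $\MM(\Add(\omega,j(\kappa)),\omega_1,j(f_0))$ computed in $V$. Let $\TT^{\geq\kappa}\in V[A_0]$ be the poset of $\kappa$-terms of the latter. The quadruples in column $\kappa$ are the $(\emptyset,\kappa,\xi,\gamma)$ with $\xi<\omega_1$ and $\gamma<\lambda$. So this column of a $\kappa$-term is just a countable partial function from $\omega_1$ to $\lambda$. We may therefore identify a dense subset of $\TT^{\geq\kappa}$ with $\KK\times\UU$, where $\UU$ consists of the $\kappa$-terms whose columns are all above $\kappa$. Put
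$$\PP'=\Add(\omega_1,j(\lambda)\setminus j''\lambda),\qquad\PP''=\Add(\omega,[\kappa,j(\kappa))).$$
Force over $W_1$ with $\PP'\times\Sq\times\UU\times\PP''$, and call the generic objects $A'$, $k$, $H$ and $A''$. Here $k:\omega_1\to\lambda$ is the union of the filter on $\Sq$.

\begin{claim}\label{lift}
In a further generic extension, $j$ lifts to $W_1$, and the function $b$ given by Lemma \ref{branch} lies in $W_1[A'][k][H][A'']$.
\end{claim}

\begin{proof}
Since $\Sq$ is the quotient, $k$ is $\KK$-generic over $W_0[A_1]$ and projects to $g_1$. So $(A_1,A',k,H,A'')$ is generic over $W_0$ for the product $\PP_1\times\PP'\times\KK\times\UU\times\PP''$.

It follows that $A_0^*=A_0\times A''$ is $j(\PP_0)$-generic over $V$, and that $g_0$, $k$ and $H$ give a $\CC_0\times\TT^{\geq\kappa}$-generic filter over $V[A_0^*]$. By Lemma \ref{factor} they induce a $j(\CC_0)$-generic $g_0^*\supseteq g_0$, and $g_0^*(\kappa,\xi)=k(\xi)$ for all $\xi<\omega_1$. Conditions in $\PP_0$ and $\CC_0$ have rank below $\kappa$ and are not moved, so $j$ lifts to
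$$j:W_0\to N^*=N[A_0^*][g_0^*]\subseteq W_0[k][H][A''].$$
Note that $k$ and $\tau$ belong to $N^*$.

Next, $j(\PP_1)\cong\Add(\omega_1,j''\lambda)\times\PP'$, and $j\restr\PP_1\in V$ is an isomorphism onto the first factor. So $A_1^*=j''A_1\times A'$ is $j(\PP_1)$-generic over $W_0[k][H][A'']$, hence over $N^*$, and $j$ lifts to
$$j:W_0[A_1]\to N^*[A_1^*]\subseteq W_1[A'][k][H][A''].$$

It remains to find a master condition for $g_1$. Let
$$t=\bigcup_{\xi<\omega_1}\tau(k\restr\xi).$$
This is a consistent set of quadruples from $V_\lambda$, and it belongs to $N^*$. Its value $t[A_1]$ is $g_1$, because $k$ projects to $g_1$. As $j\restr V_\lambda\in N$, the set $t^*=j''t$ is also in $N^*$. It is consistent and has size at most $\lambda<j(\kappa)$ there, so $t^*\in j(\TT_1)$. If $c\in\CC_1$ and $c\subseteq g_1$, then $|c|<\kappa$ and $j''A_1\subseteq A_1^*$ give
$$j(c)=j''c\subseteq t^*[A_1^*].$$
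So if $g_1^*$ is $j(\CC_1)$-generic below the condition $t^*[A_1^*]$, then $j$ lifts to $j:W_1\to N^*[A_1^*][g_1^*]$.

By Lemma \ref{cardinals}(1) and elementarity, $j(\CC_1)$ adds no sequences of ordinals of length $\mu<j(\kappa)$ to $N^*[A_1^*]$. Hence $b\in N^*[A_1^*]$.
\end{proof}

By Lemma \ref{branch}, $b\restr X\in F$ for all $X\in([\mu]^{<\kappa})^{W_1}$, and it suffices to show that $b\in W_1$.

By Claim \ref{cohen}, $W_1[A']$ has the same countable sequences of ordinals as $V[A_0]$, and satisfies $\kappa=\aleph_2=2^{\aleph_0}$. So in $W_1[A']$ the posets $\KK$ and $\UU$ are closed under unions of countable chains. The same holds for $\Sq$, since $\tau$ is continuous at limits. Thus $\Sq\times\UU$ is $\sigma$-closed in $W_1[A']$. In particular, every countable $X\subseteq\mu$ in $W_1[A'][k][H]$ lies in $W_1$, so that $b\restr X\in F$ and $|\lev_X(F)|\leq\aleph_1$. We can now remove the generic objects in three steps.
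\begin{enumerate}
\item[(i)] $\PP''\times\PP''$ is c.c.c.\ in $W_1[A'][k][H]$. By Theorem \ref{cc} with $\nu=\omega_1$, we have $b\in W_1[A'][k][H]$.
\item[(ii)] $\Sq\times\UU$ is $\sigma$-closed and $2^{\aleph_0}>\aleph_1$ in $W_1[A']$. By Theorem \ref{closed} with $\eta=\omega$, we have $b\in W_1[A']$.
\item[(iii)] $\PP'\times\PP'$ is $\kappa$-c.c.\ in $W_1$, by Claim \ref{cohen}. By Theorem \ref{cc} with $\nu=\kappa$, we have $b\in W_1$.
\end{enumerate}
This proves (3), and the theorem. \qed

\section{Conclusion}

The forcing $\MM_0$ makes no reference to the step that follows it. In the construction of the master condition, the equation $j(f_0)(\kappa)=\lambda$ and the map $\tau$ do the work of Abraham's third coordinate. The supercompactness of $\lambda$ was used only in (2); for (1) and (3), inaccessibility is enough. We do not know whether large collapses can replace the anticipating iterations in the same way when all the $\aleph_n$, $n\geq2$, are treated at once.

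\end{document}
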